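# Equilibration time scales of interacting fermions without spectral assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** García-Pintos, Linden, Malabarba, Short and Winter bounded the equilibration time of a small system independently of the size of its bath, subject to unproved conditions on the distribution of many-body energy gaps. We prove a size-independent bound with no such conditions for a class of interacting, non-random Hamiltonians. A sample of fermionic modes has arbitrary interactions, and each mode is coupled with strength $\lambda$ to a finite tight-binding wire. The only hypothesis is that an explicit sum of couplings per mode is at most one quarter of the wire hopping. A small sample then thermalizes with a canonical or microcanonical bath in a time of order $\lambda^{-2}$. In a sample of any size and geometry, at any nonzero temperature, every observable returns to equilibrium on the same time scale after a local operation. The bounds are uniform from weak to strong coupling, the scaling $\lambda^{-2}$ is optimal, and the hypothesis cannot be relaxed by more than a factor of four.

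---

A small system in contact with a bath is expected to relax in a time that stays finite as the bath grows. Deriving this from a many-body Hamiltonian is difficult. Bounds valid for all Hamiltonians grow with the dimension of the Hilbert space [1], and some observables really are that slow [2].

García-Pintos *et al.* [3] proved, for a system coupled to a microcanonical bath, that the time-averaged distance from equilibrium is at most $T_{\rm eq}/T+\pi\delta Q^2$ plus a truncation error, with $T_{\rm eq}$ proportional to a number $a$. Both $a$ and $\delta$ are defined through the exact many-body eigenstates. The bound is informative if $a$ stays bounded and $\delta$ becomes small, and those authors left open when this happens. Related estimates rest on similar conditions [4]. Moreover, taking $a\sim1$ conflicts with Fermi's golden rule at weak coupling [5].

More recent criteria use the decay of an autocorrelation function as their input [6,7]. Ćwikliński [7] established this decay, at infinite temperature, for a clock model on times that grow with its size, and for a random commuting model whose interaction range grows with its size. Finite-temperature results are available for quadratic Hamiltonians [8], and for infinite time averages under clustering and spectral assumptions [9].

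A separate literature proves return to equilibrium for infinite reservoirs by perturbation theory. The small parameter is the coupling relative to the level structure of the system [10], the interaction relative to the decay rate of the free model [11], or a tunnelling amplitude [12]. For extended systems, Ref. [13] works with a coupling that shrinks with the system size.

In this paper we consider interacting fermions attached to finite wires, and bound the equilibration time directly from the coefficients of the Hamiltonian. The ratio of the interaction to the level broadening is arbitrary, and so is the size of the interacting region. To our knowledge, neither a size-independent equilibration time nor return to equilibrium was previously known in this regime. As in Ref. [3], equilibration means that expectation values are near their steady values at most times.

The new step is to split each fermion operator into an outgoing part, an incoming part and a remainder. The remainder is controlled by the bandwidth of the wires, whereas the one-sided scattering expansions of Ref. [11] are controlled by the much smaller decay rate. The splitting is in the spirit of Enss's method and of forward–backward martingale decompositions [14]. Our use of commutators and a frequency filter to treat low temperatures follows the work of Chen and Rouzé on Lindbladians [15].

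Section I gives the setting and the results. Section II contains a general bound on time averages, and Section III the main technical theorem. Section IV applies it to a system and a bath, and Section V discusses optimality. Supporting calculations are in the Appendices.

## I. Setting and statement of the main results

The *sample* is a finite set $\Lambda$ of fermionic modes $c_{j,0}$. Each is attached to a wire $c_{j,1},\dots,c_{j,L}$, with $L\ge2$. We call the second index the *depth*. With $\hbar$ and the wire hopping set to one, $H=U+H_I+H_B$, where

$$
H_I=\lambda\sum_{j\in\Lambda}c^\dagger_{j,0}c_{j,1}+\text{h.c.},\qquad
H_B=\sum_{j\in\Lambda}\sum_{x=1}^{L-1}c^\dagger_{j,x}c_{j,x+1}+\text{h.c.},
$$

and $0<\lambda\le1$. Denote the Majorana operators $i^xc_{j,x}+\text{h.c.}$ and $i^{x+1}c_{j,x}+\text{h.c.}$ by $\gamma_{a,x}$, with $a=(j,1)$ and $a=(j,2)$. The sample Hamiltonian is any Hermitian operator

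$$
U=\sum_Mu_M\gamma_M ,
$$

where $\gamma_M$ is the product of the $\gamma_{a,0}$ with $a\in M$, and $|M|$ is even and at most $q$. Throughout we assume

$$
J\equiv\max_a\sum_{M\ni a}2(|M|-1)|u_M|\le\frac14 .\tag{1}
$$

This covers the Anderson impurity model and its multi-orbital versions. It also covers the Hubbard model in $D$ dimensions, with hopping $t_h$ and interaction $U_0(n_\uparrow-\frac12)(n_\downarrow-\frac12)$, for which $J=2D|t_h|+\frac32|U_0|$.

Write $Y(t)=e^{iHt}Ye^{-iHt}$, $\rho_t=e^{-iHt}\rho_0e^{iHt}$ and $\langle f\rangle_T=\frac1T\int_0^Tf(t)\,dt$. The equilibrium state is $\omega=\langle\rho_t\rangle_\infty$. The Gibbs state of $H$ is $\rho_\beta$, and $\rho_\beta(Y)=\operatorname{Tr}[\rho_\beta Y]$. We use the weak-distinguishability of Ref. [3],

$$
\widetilde{\mathcal D}_A(\rho_t,\omega)=\frac{|\operatorname{Tr}[(\rho_t-\omega)A]|^2}{4\|A\|^2}.
$$

All states commute with fermion parity, so observables may be taken even.

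In the first result the system $S$ is part of the sample. The bath is everything else, and may be macroscopic and interacting. A *local operation* is a channel whose Kraus operators act on $S$ and have definite parity. An example is the preparation $\rho_\beta\mapsto\rho_S\otimes\operatorname{Tr}_S\rho_\beta$ of an arbitrary state $\rho_S$.

**Theorem 1 (Bound for a system inside an interacting sample).** *Let $0\le\beta<\infty$, and let $\rho_0$ be obtained from $\rho_\beta$ by a local operation on $n$ modes of the sample. For every observable $A$ and every $T>0$,*

$$
\big\langle\widetilde{\mathcal D}_A(\rho_t,\omega)\big\rangle_T\le C^n\big(\lambda^2\min\{T,L\}\big)^{-c/(1+\beta)},\tag{2}
$$

*where $C,c>0$ depend only on $q$.*

Accuracy $\epsilon$ is therefore reached once $T$ and $L$ exceed

$$
T_{\rm eq}=\lambda^{-2}\,(C^n/\epsilon)^{(1+\beta)/c}.
$$

This time depends neither on the size of the sample nor on the length of the wires. No decay of correlations is assumed, so the theorem also applies at phase transitions.

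The second result treats the setting of Ref. [3]. Now $S=\Lambda$, and the bath consists of the wires. Let $\mathbb 1_B^\Delta$ project onto the $d_B^\Delta$ levels of $H_B$ in $[E-\Delta,E]$. We measure how well this window matches the inverse temperature $\beta$ by

$$
\eta=\sqrt L\,d_B^\Delta\,e^{-\beta E}\big/\operatorname{Tr}_Be^{-\beta H_B}.
$$

**Theorem 2 (Bound for a small system and a thermal bath).** *Let $S=\Lambda$ have $n$ modes, let $0<\beta<\infty$, and let $\rho_0=\rho_S\otimes\rho_B$ with $\rho_S$ arbitrary. There are $C,\kappa>0$, depending only on $n$ and $\beta$, such that for every system observable $A$ and every $T>0$,*

$$
\big\langle\widetilde{\mathcal D}_A(\rho_t,\omega)\big\rangle_T\le
\begin{cases}
C\big(\lambda^2\min\{T,L\}\big)^{-\kappa}, & \rho_B\propto e^{-\beta H_B},\\[4pt]
\dfrac C\eta\big(\lambda^2\min\{T,L^{1/4}\}\big)^{-\kappa}, & \rho_B=\mathbb 1_B^\Delta/d_B^\Delta .
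\end{cases}\tag{3}
$$

The factor $1/\eta$ is of order one at thermal energies. Indeed, for $\Delta\ge1$, $\eta$ is at least $e^{-\beta}\sqrt L$ times the canonical probability of $[E-1,E]$. Divide the energy axis into unit intervals. The canonical variance is $O(L)$, so by Chebyshev's inequality the intervals with $\eta<\eta_0$ have total probability $O(\eta_0^{2/3})$, uniformly in $L$.

Both theorems also hold with $\rho_\beta$ in place of $\omega$, so they establish thermalization. They hold on every interval of length $T$, including intervals long after excitations have been reflected from the ends of the wires.

Below, $C$ and $c$ are positive constants that may change from line to line. Unless stated otherwise, they depend only on $q$.

## II. General bound on the time-averaged distance

Suppose that $f(t)=\operatorname{Tr}[(\rho_t-\rho_\beta)A]/\|A\|$ has mean square at most $B$ on every interval of length $T$. By covering, its mean square on any longer interval is at most $2B$, and $|\langle f\rangle_\infty|^2\le B$. The triangle inequality gives

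$$
\big\langle\widetilde{\mathcal D}_A(\rho_t,\omega)\big\rangle_T=\tfrac14\big\langle|f-\langle f\rangle_\infty|^2\big\rangle_T\le B.\tag{4}
$$

It is therefore enough to compare $\rho_t$ with $\rho_\beta$, uniformly in the position of the interval.

**Definition 3.** For a linear functional $\phi$, let $\|\phi\|_T$ be the supremum of $\langle|\phi(V(t))|^2\rangle_T^{1/2}$ over even operators $V$ with $\|V\|\le1$.

This is a seminorm, bounded by the norm of $\phi$ and invariant under time translations of $\phi$. By covering, $\|\phi\|_{T'}^2\le2\|\phi\|_T^2$ for $T'\ge T$.

For a positive definite $\sigma$ commuting with $H$, set

$$
(X,Y)_\sigma=\operatorname{Tr}[\sigma X^\dagger Y],\qquad R_\sigma(X;T)=2\big\langle|(X,X(t))_\sigma|\big\rangle_T .
$$

The next statement is a standard form of Bessel's inequality. Closely related bounds are used in Refs. [6,7].

**Proposition 4 (General bound).** *For all operators $X$ and $Y$,*

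$$
\big\langle|(X,Y(t))_\sigma|^2\big\rangle_T\le(Y,Y)_\sigma\,R_\sigma(X;T).
$$

*The same holds with $X$ and $Y$ exchanged on the right.*

*Proof.* Time evolution is unitary for this scalar product. The map $Y\mapsto(X(-t),Y)_\sigma\in L^2[0,T]$, multiplied by its adjoint, has the integral kernel $(X,X(t-t'))_\sigma$. By Schur's test, that operator has norm at most $\int_{-T}^T|(X,X(u))_\sigma|\,du=TR_\sigma(X;T)$. The second claim follows by symmetry. ∎

Taking $X=\rho_0\sigma^{-1}$ and $\tilde A=A-\rho_\beta(A)$, we obtain

$$
\big\langle|\operatorname{Tr}[(\rho_t-\rho_\beta)A]|^2\big\rangle_T\le\operatorname{Tr}[\rho_0^2\sigma^{-1}]\;R_\sigma(\tilde A;T).\tag{5}
$$

The first factor is unchanged when $\rho_0$ is evolved, so (5) holds on every interval of length $T$.

## III. Time scale bound for commutators

Put $w_0=\lambda$ and $w_x=1$ for $x\ge1$. The Heisenberg equations are

$$
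\dot\gamma_{a,x}=w_{x-1}\gamma_{a,x-1}-w_x\gamma_{a,x+1}+\delta_{x0}F_a,\qquad
F_a=i[U,\gamma_{a,0}]=\sum_{M\ni a}\pm2iu_M\gamma_{M\setminus a},\tag{6}
$$

with $\gamma_{a,-1}=\gamma_{a,L+1}=0$.

A free particle placed on a sample site $e_0$ stays there for a time of order $\lambda^{-2}$. However, $e_0$ is the sum of the two vectors $\frac12(e_0\pm\lambda^{-1}\sqrt{1-\lambda^2}\,e_1)$. One leaves the site in a time of order one towards the future, and the other does so towards the past. Treating each in its own time direction gives the following result, proved in Appendix A.

**Proposition 5 (Outgoing and incoming parts).** *Let $x\le\ell\le L/2-1$. There are odd Hermitian operators $Z^\pm$ and a real function $k_x$ such that*

$$
\gamma_{a,x}=Z^++Z^-+\int_{-\infty}^\infty k_x(s)F_a(s)\,ds,\tag{7}
$$

*with the following properties.*

1. $|k_x(s)|\le C^{x+1}(1+|s|)^{-3/2}$, *and* $\int|k_0|<3$.
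2. $\|Z^\pm\|\le C^{\ell+1}/\lambda$.
3. *Let $\lambda^{-2}\le T\le L/64$, and let $W$ be $\lambda Z^\pm$ or any Majorana operator of depth at most $\ell$. For all real $s$,*

$$
\big\langle\|\{Z^\pm,W(s\pm t)\}\|\big\rangle_T\le C^{\ell+1}(1+|s|)\,T^{-1/2}.\tag{8}
$$

We also need to move operators past $\rho_\beta$. Let $b=1/(6q)$ and $\|Y\|_b=\max_\pm\|e^{\pm bH}Ye^{\mp bH}\|$. This norm is submultiplicative and invariant under time evolution. Appendix B proves the following.

**Proposition 6 (Frequency filter).** *Every Majorana operator has $\|\gamma_{a,x}\|_b\le2$. For each integer $\Omega\ge1$ there are functions $g_0,g_\beta$ with*

$$
\int\big(|g_0(u)|+|g_\beta(u)|\big)(1+|u|)\,du\le G\equiv Ce^{3(1+\beta)\Omega}
$$

*such that, for every $Y$, the operator $Y'=\int g_0(u)Y(u)\,du$ satisfies*

$$
\|Y-Y'\|\le Ce^{-b\Omega}\|Y\|_b,\qquad
\widehat Y\equiv e^{\beta H}Y'e^{-\beta H}=\int g_\beta(u)Y(u)\,du .
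$$

Together these give the main technical result.

**Theorem 7 (Commutator bound).** *Let $Y_1,Y_2$ be products of $m$ Majorana operators in total, all of depth at most $\ell$, and let $x\le\ell$. The functional $\phi(V)=\rho_\beta(Y_1[\gamma_{a,x},V]Y_2)$ satisfies*

$$
\|\phi\|_T\le C^{m+\ell+1}\big(\lambda^2\min\{T,L\}\big)^{-c/(1+\beta)}.\tag{9}
$$

*Proof.* By the covering inequality we may assume $T\le L/64$. Since $\|\phi\|_T\le2$, we may also assume $T\ge\lambda^{-2}$ and $\ell\le L/2-1$. We take $m$ odd, as otherwise $\phi$ vanishes on even operators. Fix an integer $N\ge1$.

*Step 1: iteration.* Insert (7) into $\phi$, and expand $[F_a(s),V]$ by the Leibniz rule. Each new term again has the form $\rho_\beta(Y_1[\gamma_{a',0}(s),V]Y_2)$, with fewer than $q$ additional time-evolved Majorana factors in $Y_1,Y_2$. Insert the time translate of (7) into these terms, and continue until (7) has been used $N$ times.

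Call the integral of the absolute values of the coefficients the *weight* of a family of terms. By (1) and (6), the first insertion multiplies the weight by at most $J\int|k_x|\le C^{\ell+1}$. Each later insertion multiplies it by at most

$$
J\int|k_0|\le\tfrac34 .
$$

Hence $\phi$ is a remainder of norm at most $C^{\ell+1}(3/4)^N$ plus a superposition, of weight at most $C^{\ell+1}$, of functionals

$$
V\mapsto\rho_\beta\big(Y_1[Z(s),V]Y_2\big),\qquad Z=Z^++Z^-.\tag{10}
$$

Here $Y_1,Y_2$ have at most $m+qN$ factors in total. Equation (7) and Proposition 6 give $\|Z\|,\|Z\|_b\le C^{\ell+1}$, with no factor $1/\lambda$.

Each term (10) has undergone $i<N$ time steps $s_1,\dots,s_i$. By property 1, the terms with some step longer than $2^N$ have total weight at most $C^{\ell+1}2^{-N/2}\sum_ii(3/4)^i$. We absorb them into the remainder. In each other term we translate time so that $Z$ is at time zero. All factors of $Y_1,Y_2$ then have times of modulus at most $N2^N$.

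*Step 2: filtering.* Take $\Omega=6q(q+1)N$, and replace $Z,Y_2$ by $Z',Y_2'$. Since $\|Y_2\|_b\le2^{m+qN}$, the functional changes in norm by at most

$$
C^{\ell+1}2^{m+qN}e^{-b\Omega}\le C^{\ell+1}2^me^{-N}.
$$

Only now do we separate the two parts of $Z$, which leaves

$$
\phi^\pm(V)=\rho_\beta\big(Y_1[(Z^\pm)',V]Y_2'\big).
$$

*Step 3: almost orthogonality.* By cyclicity of the trace, $\phi^\pm(V)=(X,V)_{\rho_\beta}$, where

$$
X^\dagger=\widehat{Y_2}\,Y_1\,(Z^\pm)'-\widehat{Z^\pm}\,\widehat{Y_2}\,Y_1 .
$$

The modulus of an autocorrelation function is even in $t$. We may therefore evaluate it in the time direction suited to $Z^\pm$:

$$
|(X,X(t))_{\rho_\beta}|=|\phi^\pm(X(\pm t))|\le G\,\big\|[(Z^\pm)',X(\pm t)]\big\|.\tag{11}
$$

By Proposition 6, $X$ is a sum of two double integrals, against filter functions, of products of odd operators. Each product has an even number of factors: one time translate of $Z^\pm$, and at most $m+qN$ time-evolved Majorana operators. For such a product,

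$$
[Z^\pm,W_1\cdots W_{2p}]=\sum_i(-1)^{i-1}W_1\cdots\{Z^\pm,W_i\}\cdots W_{2p}.
$$

Write the factor $Z^\pm$ in the product as $\lambda^{-1}(\lambda Z^\pm)$, and apply (8) to each anticommutator. The time shift $s$ is at most $N2^N$ plus the moduli of the three filter variables. Averaging (11) therefore gives

$$
R_{\rho_\beta}(X;T)\le C^{\ell+1}G^4(m+qN+1)(1+N2^N)\,(\lambda^2T)^{-1/2}.
$$

By Proposition 4, this also bounds $\|\phi^\pm\|_T^2$.

Collecting the three steps,

$$
\|\phi\|_T\le C^{m+\ell+1}\Big[(3/4)^N+e^{C_1(1+\beta)N}(\lambda^2T)^{-1/4}\Big],
$$

where $C_1$ depends only on $q$. This holds trivially for $N=0$ as well. The choice $N=\lfloor\ln(\lambda^2T)/(8C_1(1+\beta))\rfloor$ proves (9). ∎

## IV. System in contact with a bath

### A. Local operations

*Proof of Theorem 1.* Let $K_i$ be the Kraus operators. Since $\sum_iK_i^\dagger K_i=\mathbb 1$,

$$
\operatorname{Tr}[(\rho_0-\rho_\beta)V]=\sum_i\rho_\beta(K_i^\dagger[V,K_i])=\sum_{M,M'}\chi_{MM'}\,\rho_\beta(\gamma_M^\dagger[V,\gamma_{M'}]).
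$$

In the last step we expanded the $K_i$ in the $4^n$ Majorana monomials on $S$. The matrix $\chi$ is positive with unit trace, so $\sum|\chi_{MM'}|\le4^n$. By the Leibniz rule, each term is a sum of at most $2n$ functionals covered by Theorem 7, with $\ell=0$ and $m\le4n$. Equations (9) and (4) give (2). ∎

### B. Bath in the canonical ensemble

In the rest of this section, and in Appendices C and D, $S=\Lambda$ and constants may depend on $n$ and $\beta$. We fix an even system observable with $\|A\|=1$, and write $\tilde A=A-\rho_\beta(A)$. Appendix C proves two static facts.

**Proposition 8 (Decay of correlations along the wires).** *If $V$ is even and supported at depths greater than $\ell$, then $|\rho_\beta(\tilde AV)|\le Ce^{-c\ell}\|V\|$. For the canonical bath, $\operatorname{Tr}[\rho_0^2\rho_\beta^{-1}]\le C$.*

*Proof of Theorem 2, canonical case.* For even $V$, let $\mathbb E_\ell V$ be the average of $\gamma_M^\dagger V\gamma_M$ over all Majorana monomials of depth at most $\ell$. This operator is supported at depths greater than $\ell$, and its norm is at most $\|V\|$. The difference $V-\mathbb E_\ell V$ is the average of $\gamma_M^\dagger[\gamma_M,V]$.

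Consider $\phi_A(V)=\rho_\beta(\tilde AV)$. Proposition 8 controls the contribution of $\mathbb E_\ell V$. After expanding $\tilde A$ in monomials and using the Leibniz rule, Theorem 7 controls the rest, with $m\le C(\ell+1)$. Writing $\tau=\lambda^2\min\{T,L\}$, we find

$$
\|\phi_A\|_T\le Ce^{-c\ell}+C^{\ell+1}\tau^{-c}.
$$

For $\tau\ge1$, take $\ell$ to be the integer part of a small multiple of $\ln\tau$. This gives $\|\phi_A\|_T\le C\tau^{-\kappa}$ for some $0<\kappa\le1$, a bound that is trivial for $\tau<1$. Choosing $V=\tilde A$ and using the Cauchy–Schwarz inequality,

$$
R_{\rho_\beta}(\tilde A;T)\le C\big(\lambda^2\min\{T,L\}\big)^{-\kappa}.\tag{12}
$$

The claim follows from (5), Proposition 8 and (4). ∎

### C. Bath in the microcanonical ensemble

For a microcanonical bath, $\operatorname{Tr}[\rho_0^2\rho_\beta^{-1}]$ grows with $L$. We therefore use a different $\sigma$ in (5), constructed in Appendix D.

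**Proposition 9 (Change of ensemble).** *For the microcanonical bath there is a positive definite function $\sigma$ of $H$ with $\operatorname{Tr}[\rho_0^2\sigma^{-1}]\le C/\eta$ and*

$$
|(\tilde A,\tilde A(t))_\sigma|\le C|(\tilde A,\tilde A(t))_{\rho_\beta}|+CL^{-1/4},\qquad0\le t\le L^{1/4}.
$$

*Proof of Theorem 2, microcanonical case.* For $T\le L^{1/4}$ we have $L^{-1/4}\le(\lambda^2T)^{-\kappa}$. Proposition 9 and (12) then give $R_\sigma(\tilde A;T)\le C(\lambda^2T)^{-\kappa}$. Apply (5), extend to longer intervals by covering, and use (4). ∎

## V. Discussion

The estimates also control the quantity that Ref. [3] assumed to be small. There, $Q$ is the sum of $|(\rho_0)_{jk}A_{kj}|$ over pairs of levels with distinct energies, and $Q\delta(\epsilon)$ is the largest part of this sum with $E_j-E_k$ in an interval $I$ of length $\epsilon$. By the Cauchy–Schwarz inequality,

$$
\big(Q\delta(1/T)\big)^2\le\operatorname{Tr}[\rho_0^2\sigma^{-1}]\,\max_I\sum_{E_j-E_k\in I}\sigma_{jj}|\tilde A_{kj}|^2 .
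$$

The last sum is at most $CR_\sigma(\tilde A;T)$, as one sees by integrating $(\tilde A,\tilde A(t))_\sigma$ against $T^{-1}(1-|t|/T)_+e^{i\nu t}$, with $\nu$ the centre of $I$. The same inequality without the restriction to $I$ gives $Q^2\le C/\eta$. Hence

$$
Q^2\delta(1/T)\le\frac C\eta\,(\lambda^2T)^{-\kappa/2},\qquad T\le L^{1/4}.
$$

For these Hamiltonians, the term $Q^2\delta$ can thus provably be made to vanish as the bath grows.

Two features of the results are sharp. Take a single mode with $U=\varepsilon(c^\dagger c-\frac12)$, so that $J=|\varepsilon|$, and let $L\to\infty$. The occupations evolved from the full and the empty mode differ by $|\mathcal G(t)|^2$, where $\mathcal G$ is the one-particle survival amplitude.

- **The scaling $\lambda^{-2}$.** For $\varepsilon=0$, eliminating the wire gives $\dot{\mathcal G}(t)=-\lambda^2\int_0^t\psi(t-s)\mathcal G(s)\,ds$, where $\psi$ is the function (A1) at $\lambda=1$. Since $\int_0^\infty|\psi|<3$, we have $\mathcal G(t)\ge1-3\lambda^2t$. Equilibration therefore needs a time of order $\lambda^{-2}$, as the golden rule predicts [5].
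- **The threshold (1), up to a factor of four.** For $\lambda=1$ and $\varepsilon>1$, the vector with components $\varepsilon^{-x}$ is a bound state. The long-time average of $|\mathcal G|^2$ is then at least $(1-\varepsilon^{-2})^2$, and thermalization fails.

The price for removing the spectral conditions is a restriction on the Hamiltonian, since the inequality of Ref. [3] holds for every bath. Our decay exponent is also small, and we do not obtain a $1/T$ law or the estimate $a\sim1$. The optimal exponent remains open, as does the case of a sample in which only some modes are attached to wires.

## Appendix A: Outgoing and incoming parts – Proposition 5

### 1. The one-particle problem

On $\ell^2(\{0,1,\dots\})$ define $(\mathsf Df)_y=w_{y-1}f_{y-1}-w_yf_{y+1}$, with $f_{-1}=0$, and write $f(s)=e^{s\mathsf D}f$. The matrix $\mathsf D$ is real and antisymmetric, with $\|\mathsf D\|\le2$. Let

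$$
r=\sqrt{1-\lambda^2},\qquad v^\pm=\lambda e_0\pm re_1,\qquad\psi(s)=v_0^+(s)/\lambda .
$$

Multiplication by $(-1)^y$ reverses the sign of $\mathsf D$, so $v_y^-(-s)=(-1)^yv_y^+(s)$.

Let $\hat v$ be the Laplace transform of $v^+(s)$ at $p=z^{-1}-z$, where $0<z<1$. Square summability gives $\hat v_2=z\hat v_1$. The first two equations of motion become

$$
p\hat v_0=\lambda(1-\hat v_1),\qquad\hat v_1=z(r+\lambda\hat v_0).
$$

Therefore

$$
\hat\psi=\frac{z(1-rz)}{1-r^2z^2}=\frac z{1+rz}.
$$

The pole at $z=1/r$, which describes the slow decay, has cancelled. Inverting,

$$
\psi(s)=\frac1{2\pi}\int_{-2}^2\frac{\sqrt{4-\nu^2}}{\lambda^2-ir\nu}\,e^{i\nu s}\,d\nu .\tag{A1}
$$

To check (A1), take its Laplace transform and use partial fractions, the identity $\frac1{2\pi}\int\sqrt{4-\nu^2}\,(p-i\nu)^{-1}d\nu=z$, and the fact that $z=r$ at $p=\lambda^2/r$. The case $r=0$ is immediate.

For $s>0$, deform the contour to the lines $\nu=\pm2+iy$, $y\ge0$. No pole is crossed. On these lines $|\lambda^2-ir\nu|\ge\sqrt{\lambda^4+4r^2}\ge1$ and $|4-\nu^2|^{1/2}\le2\sqrt y+y$. Thus

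$$
|\psi^{(m)}(s)|\le\frac1\pi\int_0^\infty(2+y)^m(2\sqrt y+y)e^{-ys}\,dy .\tag{A2}
$$

In particular, $|\psi(s)|\le\pi^{-1/2}s^{-3/2}+\pi^{-1}s^{-2}$. Also $\psi(0)=1$ and $|\psi'|=|v_1^+|\le1$, so $|\psi(s)|\le1+s$. Splitting the integral at $s=1$,

$$
\int_0^\infty|\psi|\le\frac32+\frac2{\sqrt\pi}+\frac1\pi<3 .\tag{A3}
$$

For $m\ge1$, use $(2+y)^m\le2^me^{ys/2}$ in (A2) when $s\ge m$, and $|\psi^{(m)}|\le\|\mathsf D\|^{m-1}$ otherwise. It follows that $|\psi^{(m)}(s)|\le C^{m+1}(1+s)^{-3/2}$ for all $m,s\ge0$.

The components of $v^+(s)$ are $v_0^+=\lambda\psi$, $v_1^+=-\psi'$ and $v_{y+1}^+=w_{y-1}v_{y-1}^+-\dot v_y^+$ for $y\ge1$. Their $m$th derivatives are therefore at most $C^{m+y+1}(1+s)^{-3/2}$, with an extra factor $\lambda$ when $y=0$.

Next, observe that

$$
e_0=\frac{v^++v^-}{2\lambda},\qquad e_1=\frac{\mathsf D+r}2v^++\frac{\mathsf D-r}2v^-,\qquad e_{x+1}=\mathsf De_x+w_{x-1}e_{x-1}\quad(x\ge1).
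$$

By induction, $e_x=f^++f^-$ with $f^\pm=P^\pm(\mathsf D)v^\pm$. The real polynomials $P^\pm$ have degree at most $x$, and the moduli of their coefficients sum to at most $2^x/\lambda$. Hence $f^\pm$ is supported on $y\le x+1$, has norm at most $4^x/\lambda$, and satisfies, for $s\ge0$,

$$
|f_0^\pm(\pm s)|\le\frac{C^{x+1}}{(1+s)^{3/2}},\qquad|f_y^\pm(\pm s)|\le\frac{C^{x+y+1}}{\lambda(1+s)^{3/2}}.\tag{A4}
$$

### 2. The many-body operators

Following Cook's method from scattering theory, define

$$
Z^\pm=\sum_yf_y^\pm\gamma_{a,y}+\int_0^{\pm\infty}f_0^\pm(s)F_a(s)\,ds .
$$

Then (7) holds with $k_x(s)=\mp f_0^\pm(s)$ for $\pm s>0$. In particular, $|k_0(s)|=\frac12|\psi(|s|)|$. Properties 1 and 2 follow from (A3), (A4) and $\|F_a\|\le J$.

We prove property 3 for $Z^+$. The proof for $Z^-$ is its time reverse. Put $f=f^+$ and $\Phi(s)=\sum_{y\le L}f_y(s)\gamma_{a,y}(s)$. Equation (6) gives

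$$
\dot\Phi(s)=f_0(s)F_a(s)-f_{L+1}(s)\gamma_{a,L}(s).
$$

For $|s|\le L/32$, the part of $f(s)$ beyond depth $L$ has norm at most

$$
\|f\|\sum_{k>L/2}\frac{(2|s|)^k}{k!}\le\|f\|e^{-L/4}.
$$

The hypothesis on $T$ implies $\lambda^{-1}\le\sqrt L$. Using (A4), we obtain

$$
\|Z^+-\Phi(t)\|\le C^{\ell+1}(1+t)^{-1/2},\qquad0\le t\le L/32.\tag{A5}
$$

For $W=\gamma_{a',y}$, use (A5) and $\{\Phi(t),W(t)\}=2\delta_{aa'}f_y(t)$.

For $W=\lambda Z^+$, use (A5) to replace $Z^+$ by $\sum_{y\le L}f_y(2t)\gamma_{a,y}(2t)$ and $Z^+(t)$ by $\sum_{y\le L}f_y(t)\gamma_{a,y}(2t)$. The anticommutator of these two sums is $2f(2t)\cdot f(t)=2f(t)\cdot f$, up to $2\|f\|^2e^{-L/2}$. By (A4) it is at most $C^{\ell+1}\lambda^{-2}(1+t)^{-3/2}$.

In both cases,

$$
\|\{Z^+,W(t)\}\|\le C^{\ell+1}\big[\lambda^{-1}(1+t)^{-3/2}+(1+t)^{-1/2}\big],\qquad0\le t\le L/64 .
$$

As $t$ ranges over $[0,T]$, the time $s+t$ lies in $[0,T]$ except on a set of length at most $|s|$. On that set we use the bound $C^{\ell+1}/\lambda$ from property 2. The average in (8) is then at most $C^{\ell+1}[(1+|s|)/(\lambda T)+T^{-1/2}]$. This proves (8), because $1/(\lambda T)\le T^{-1/2}$. ∎

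## Appendix B: The frequency filter – Proposition 6

Let $\mathcal L=[H,\cdot\,]$. By (6), $\mathcal L$ maps a Majorana monomial of degree $d$ to a combination of monomials of degree at most $d+q-2$, with total weight at most $3d$. Hence $\|\mathcal L^k\gamma_{a,x}\|\le(3q)^kk!$. Summing the exponential series gives $\|\gamma_{a,x}\|_b\le2$.

Let $\varphi$ be smooth and supported in an interval of length two. Fourier inversion and three integrations by parts give

$$
\varphi(\mathcal L)Y=\int\check\varphi(u)Y(u)\,du,\qquad\int|\check\varphi(u)|(1+|u|)\,du\le C\max_{j\le3}\|\varphi^{(j)}\|_\infty.\tag{B1}
$$

Fix a smooth partition of unity $\varphi_k(\nu)=\varphi_0(\nu-k)$, $k\in\mathbb Z$, with $\varphi_0$ supported in $[-1,1]$. Set $Y'=\sum_{|k|\le\Omega}\varphi_k(\mathcal L)Y$.

Applying (B1) to $\varphi_k$ and to $e^{\beta\nu}\varphi_k$ produces $g_0$ and $g_\beta$. Their weighted integrals are at most $C(2\Omega+1)(1+\beta)^3e^{\beta(\Omega+1)}\le G$.

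For $\pm k>\Omega$, apply (B1) to the function $e^{\mp b\nu}\varphi_k$ and the operator $e^{\pm b\mathcal L}Y$. This gives $\|\varphi_k(\mathcal L)Y\|\le Ce^{-b|k|}\|Y\|_b$. Summing over $|k|>\Omega$ bounds $\|Y-Y'\|$. ∎

## Appendix C: Decay of correlations along the wires – Proposition 8

With traces taken over system and bath, define

$$
\mu_z(Y)=\frac{\operatorname{Tr}[e^{-zH_B}Y]}{\operatorname{Tr}e^{-zH_B}},\qquad\Theta_z=e^{zH_B}e^{-zH}.
$$

Then $\rho_\beta(Y)=\mu_\beta(\Theta_\beta Y)/\mu_\beta(\Theta_\beta)$. Since $\|U+H_I\|\le C$, we have $c\le\mu_\beta(\Theta_\beta)\le C$.

The operator $\Theta_z$ solves $\partial_z\Theta_z=-H'(z)\Theta_z$, where $H'(z)=U+e^{zH_B}H_Ie^{-zH_B}$. The second term is linear in the wire operators. Deleting those of depth greater than $\ell$ changes $H'(z)$ by at most

$$
C\sum_{k\ge\ell}\frac{(2|z|)^k}{k!}\le Ce^{6|z|-\ell}.
$$

Let $\Theta_z^{(\ell)}$ solve the truncated equation. Grönwall's inequality gives

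$$
\|\Theta_z^{\pm1}\|\le C,\qquad\|\Theta_z-\Theta_z^{(\ell)}\|\le Ce^{-\ell}\qquad(|z|\le\beta+1).\tag{C1}
$$

For $z=it$ both solutions are unitary, and Duhamel's formula gives

$$
\|\Theta_{it}-\Theta_{it}^{(\ell)}\|\le Ce^{6|t|-\ell}.\tag{C2}
$$

For the canonical bath, $\rho_\beta^{-1}\rho_0=2^n\mu_\beta(\Theta_\beta)\Theta_\beta^{-1}\rho_S$. Its norm is at most $C$, which proves the second claim.

For the first claim, let $\gamma(f)$ denote the linear combination of Majorana operators with coefficient vector $f$. We have $[H_B,\gamma(f)]=\gamma(hf)$, with $h$ a Hermitian nearest-neighbour matrix of norm at most two. Cyclicity of the trace gives

$$
\mu_\beta(\gamma(f)Y)=\mu_\beta\big(\{\gamma((1+e^{\beta h})^{-1}f),Y\}\big).\tag{C3}
$$

The function $(1+e^{\beta\nu})^{-1}$ is analytic near $[-2,2]$, so polynomials of degree $k$ approximate it there within $Ce^{-ck}$. The entries of $(1+e^{\beta h})^{-1}$ therefore decay exponentially with distance.

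Take $\|V\|=1$ and $\ell_0\le\ell$. Let $d_k$ be the maximum of $|\mu_\beta(\gamma_MV)-\mu_\beta(\gamma_M)\mu_\beta(V)|$ over monomials of degree $2k$ and depth at most $\ell_0$. Apply (C3) to the first factor of $\gamma_M$, both with and without $V$, and use

$$
\{\gamma,\gamma_{M'}V\}=\{\gamma,\gamma_{M'}\}V-\gamma_{M'}[\gamma,V].
$$

This gives $d_k\le Cd_{k-1}+Ce^{-c(\ell-\ell_0)}$, with $d_0=0$.

The even operator $\Theta_\beta^{(\ell_0)}\tilde A$ is a sum of at most $4^{n(\ell_0+1)}$ such monomials, with bounded coefficients and $k\le n(\ell_0+1)$. Using $\mu_\beta(\Theta_\beta\tilde A)=0$ and (C1), we conclude that

$$
|\rho_\beta(\tilde AV)|\le Ce^{-\ell_0}+C^{\ell_0+1}e^{-c\ell}.
$$

Taking $\ell_0$ to be the integer part of a small multiple of $\ell$ completes the proof. ∎

## Appendix D: Change of ensemble – Proposition 9

Let $u_0>0$ be a small constant, fixed below. Convolving $(1+y^2)^{-1}$ with a Fejér kernel gives a function

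$$
\vartheta(y)=\int_{-u_0}^{u_0}\hat\vartheta(u)e^{iuy}\,du\ \ge\ \frac c{1+y^2},
$$

with $\hat\vartheta$ bounded. Set $\sigma=\sqrt L\,\vartheta(H-E)\rho_\beta$.

### 1. The factor $\operatorname{Tr}[\rho_0^2\sigma^{-1}]$

We have $\rho_0^2\le\rho_0/d_B^\Delta$ and $e^{\beta y}/\vartheta(y)\le C(1+e^{2\beta y})$. By (C1), $e^{2\beta H}\le Ce^{2\beta H_B}$. Since $\rho_0$ is supported where $H_B\le E$,

$$
\operatorname{Tr}[\rho_0^2\sigma^{-1}]\le\frac{Ce^{\beta E}\operatorname{Tr}e^{-\beta H}}{\sqrt L\,d_B^\Delta}\operatorname{Tr}\big[\rho_0(1+e^{2\beta(H-E)})\big]\le\frac C\eta .
$$

### 2. The autocorrelation function

Put $\Psi(z)=\mu_z(\Theta_z\tilde A\tilde A(t))/\mu_\beta(\Theta_\beta)$, so that $\Psi(\beta)=(\tilde A,\tilde A(t))_{\rho_\beta}$. Inserting the Fourier representation of $\vartheta$ gives

$$
|(\tilde A,\tilde A(t))_\sigma|\le C\sqrt L\int_{-u_0}^{u_0}|\mu_\beta(e^{iuH_B})|\,|\Psi(\beta-iu)|\,du.\tag{D1}
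$$

Let $\epsilon_k\in[-2,2]$ be the one-particle energies of the wires, and $n_k$ their Fermi occupations. Since $\sum_k\epsilon_k^2=2n(L-1)$, for $|u|\le1$ we have

$$
|\mu_\beta(e^{iuH_B})|^2=\prod_k\big[1-4n_k(1-n_k)\sin^2(u\epsilon_k/2)\big]\le e^{-cLu^2}.\tag{D2}
$$

It remains to compare $\Psi(\beta-iu)$ with $\Psi(\beta)$. Let $|z-\beta|\le2u_0$. The functional $\mu_z$ obeys Wick's rule with one-particle matrix $(1+e^{zh_B})^{-1}$, where $h_B$ is the hopping matrix of the wires, extended by zero on the system.

Let $\mathsf N$ be the compression of this matrix to depth at most $\ell$, and put $\mathsf B=\mathsf N(1-\mathsf N)^{-1}$. The restriction of $\mu_z$ to these modes has the density operator $\det(1-\mathsf N)\bigoplus_k\mathsf B^{\wedge k}$, whose trace norm is

$$
|\det(1-\mathsf N)|\det(1+|\mathsf B|).
$$

At $z=\beta$ this equals one, and $c\le\mathsf N\le1-c$. For small $u_0$, each singular value of $1-\mathsf N$ and of $\mathsf B$ moves by at most $C|z-\beta|$. The restriction therefore has norm at most $e^{C_2(\ell+1)|z-\beta|}$. We also require $4C_2u_0\le1$.

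Now $\tilde A(t)=\Theta_{it}^\dagger\tilde A\Theta_{it}$. By (C1) and (C2), the operator $\Theta_z\tilde A\tilde A(t)$ has approximants of depth $\ell$ with norm at most $C$ and error at most $Ce^{6t-\ell}$. Telescoping these from $\ell=\lceil6t\rceil$ gives

$$
|\Psi(z)|\le Ce^{C(1+t)|z-\beta|}.
$$

The function $\Psi$ is analytic in this disc. Cauchy's estimate on circles of radius $u_0/(1+t)$ yields, for $|u|\le u_0$,

$$
|\Psi(\beta-iu)-\Psi(\beta)|\le C(1+t)|u|\,e^{C(1+t)|u|}.
$$

Insert this and (D2) into (D1). For $0\le t\le L^{1/4}$, the Gaussian integrals give

$$
|(\tilde A,\tilde A(t))_\sigma|\le C|\Psi(\beta)|+\frac{C(1+t)}{\sqrt L}\le C|(\tilde A,\tilde A(t))_{\rho_\beta}|+CL^{-1/4},
$$

as claimed. ∎
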